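# Scheduling Flows on a Switch without Resource Augmentation: Random Arrivals Suffice

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the online scheduling of flows on a switch, or on any network with given routes, to minimize average response time. Flows have arbitrary sizes, and the scheduler assigns them rates subject to port capacities. Against worst-case arrivals, every online algorithm loses a polynomial factor, so known competitive algorithms use more capacity than the optimum. Jahanjou, Rajaraman and Stalfa asked what can be achieved under distributional assumptions on the input.

We show that random release times remove the need for extra capacity. An adversary chooses the network and $n$ flows, and the flows are released at independent uniform times. On a switch, we give an online algorithm whose expected average response time is within $O(\log^9 n)$ of the expected offline optimum. For routes of at most $h$ links the ratio is $O(h\log^9(hn))$. The algorithm knows nothing about the traffic in advance, and the guarantee holds at every load, including overload. We also prove a lower bound of $\Omega(\log n)$ on a switch with three ports. The optimal competitive ratio on a switch is therefore $(\log n)^{\Theta(1)}$.

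## 1 Introduction

A datacenter scheduler decides how to divide bandwidth among the flows in progress. The network is often modeled as one large switch, in which each flow needs capacity at an input port and an output port at the same time [1]. Users experience the *response time* of a flow, which is the time from its release to its completion.

On a single link, serving the shortest remaining flow minimizes average response time. Two simultaneous resources change the problem completely. The same rule can be unstable at low load [21], and no online algorithm has a bounded competitive ratio [11]. Competitive analysis has therefore relied on *resource augmentation*, which gives the algorithm faster ports than the optimum. This assumption hides the most difficult regime, since doubling the capacities turns a saturated network into one that is half idle.

Jahanjou, Rajaraman and Stalfa [11] propose going beyond the worst case by using information about the input distribution. They single out average response time without augmentation, and they also ask about networks other than the switch. This paper addresses both questions. We assume only that the release times are random. The topology, capacities, routes and sizes remain adversarial and unknown.

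### 1.1 Results

We use the rate-allocation model, which is standard for bandwidth sharing [14] and is also known as polytope scheduling [9]. Let $n$ bound the numbers of flows and of resources, and suppose each flow uses at most $h$ resources.

- We give a polynomial-time online algorithm that is $O(h\log^9 n)$-competitive under random release times, with no augmentation (Theorem 1, Section 3). A switch has $h=2$, and a three-tier fat-tree with given routes has $h\le 6$.
- We show that every online algorithm has ratio $\Omega(\log n)$ on a switch with three ports, even if it knows the set of flows in advance (Theorem 2, Section 4). With adversarial release times the ratio is $\Omega(\sqrt n)$.

Conditioned on the number and types of its arrivals, a Poisson stream is an input of this kind. So Theorem 1 covers every traffic matrix and size distribution over a finite horizon. The offline optimum is at least as good as any control policy designed for that traffic. Unlike [11], we do not require a flow to be sent whole within one round.

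The algorithm inserts each new flow into a reshuffled copy of the past and solves the offline linear program. The delay of the flow in that solution determines a random *window* over which it is served. Spreading the flows evenly over their windows gives a load that is feasible on average but fluctuates. We cancel the fluctuations at each time scale by speeding up and slowing down flows with longer windows.

The offline solution itself shows that this is possible. It absorbs every fluctuation through idle capacity and changes of backlog, and we extract a linear rule that does the same. Stretching time by a factor $M$ multiplies the room for absorption by $M$, but the fluctuations only by $\sqrt M$. This margin takes the place of augmentation.

### 1.2 Related Work

**Worst-case arrivals.** For unit flows, [11] gives an offline $(1+O(\log n)/c)$-approximation with capacities multiplied by $1+c$, for any positive integer $c$. It also presents Kulkarni's online lower bound. Dinitz and Moseley [6] are $O(1/\varepsilon^2)$-competitive at speed $2+\varepsilon$. Jäger, Lindermayr and Zondervan [10] are $O(1)$-competitive at speed $O(\log h)$ for general packing constraints, even without knowing the sizes. None of these guarantees applies at speed one.

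**Stochastic arrivals.** Queueing theory bounds delays in terms of the load [16, 17], or studies heavy-traffic limits of a fixed network [8]. For unit packets and uniform traffic, Ameen and Wang [2] recently came close to the optimal queue scaling. They extend the batching of [15] to several levels and give each packet a random initial level. Our schedule also has these two features. To our knowledge, no earlier policy is within a polylogarithmic factor of the offline optimum for all sizes and loads. Our lower bound adapts a phenomenon found by Spencer, Sudan and Xu [18] in admission control.

**Techniques.** Solving a program on the past together with the current request is due to Kesselheim et al. [12]. Averaging over prefixes follows online-to-batch conversion [4]. Our cores are analogues of strong components [3] and of outlier-free subsets [7], and we estimate them from a sample as in [5]. The linearization uses the idea behind the level-1 inequality of Boolean analysis. The sampling of zonotopes follows Talagrand [19].

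## 2 Problem Definitions and Notation

There are $m\le n$ resources and at most $n$ flows. Flow $j$ has a nonzero vector $a_j\in\mathbb R^m_{\ge0}$ with at most $h$ nonzero entries. If $j$ uses port or link $i$, then $a_{ji}$ is its size divided by the capacity of $i$. A *schedule* assigns rates $x_j(t)\ge0$, which vanish before the release time $r_j$ and satisfy
$$\sum_j x_j(t)\,a_j\le\mathbf 1\qquad\text{for all }t.$$
Flow $j$ completes at the first time $C_j$ at which $\int_0^{C_j}x_j=1$. Its response time is $\rho_j=C_j-r_j$. Let OPT be the minimum of $\sum_j\rho_j$, and let ALG be the value obtained by the algorithm. Every schedule has $\rho_j\ge\|a_j\|_\infty$.

The vectors are fixed arbitrarily. The release times are independent and uniform in $[0,T]$. An online algorithm knows $T$ and the bound $n$, and it learns $a_j$ at time $r_j$. It is *$c$-competitive* if $\mathbb E\,\mathrm{ALG}\le c\,\mathbb E\,\mathrm{OPT}$ for every set of flows. Since $n$ is only an upper bound, we may assume it exceeds a large constant.

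| Symbol | Meaning |
|---|---|
| $a(X)$, $a_i(X)$ | $\sum_{j\in X}a_j$ and its $i$-th entry |
| $N$ | $\mathbb E\,\mathrm{OPT}/T$ |
| $L$ | $\lceil10\log_2n\rceil$ |
| $\mathcal T$ | the time scales $\{1,\frac12,\dots,2^{-L}\}$ |
| $\varepsilon$ | $1/(100L)$ |
| $M$ | $C_0L^6$, for a large absolute constant $C_0$ |

Inequalities and absolute values of vectors are entrywise. An unmarked norm is Euclidean. *With high probability* (whp) means with probability $1-O(n^{-6})$.

Besides the inequalities of Chernoff, Hoeffding, Bernstein and McDiarmid, we use the following two.

**Matrix Chernoff bound** [20, Theorem 1.1]. Consider independent positive semidefinite $m\times m$ matrices of norm at most $\alpha$, whose means sum to at least $\mu\,\mathrm{Id}$. Their sum is at least $\frac\mu2\mathrm{Id}$ except with probability $me^{-\mu/(8\alpha)}$.

**Symmetrization and contraction** [13, Lemma 6.3 and Theorem 4.12]. Let $\chi_j$ be independent indicators and $\eta_j$ independent random signs. For any norm $\|\cdot\|_\circ$ with dual $\|\cdot\|_\circ^*$ and any $c>0$,
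$$\mathbb E\exp\Big(c\sup_{\|\pi\|_\circ^*\le1}\Big|\sum_j(\chi_j-\mathbb E\chi_j)\,|\langle\pi,a_j\rangle|\Big|\Big)\le\mathbb E\exp\Big(4c\Big\|\sum_j\eta_j\chi_ja_j\Big\|_\circ\Big).\tag{1}$$

## 3 Average Response Time

The algorithm serves most flows soon after their release and *postpones* the others until time $T$. It works in $4L$ phases. For $k=0,\dots,4L-1$, put $u=(5/6)^kT/6$. The corresponding phase controls the network during $[5u,6u)$ and is responsible for the flows released then. These intervals partition $[(5/6)^{4L}T,T)$. Flows released earlier are postponed.

Until Theorem 1, we fix one phase. We divide all times and vectors by $u$ and shift time so that the input starts at $-1$. The phase learns from $[-1,4)$ and serves during $[4,5)$. Each flow falls in a given unit interval with probability $\lambda=u/T\le1/6$. In these units $N=\lambda\,\mathbb E\,\mathrm{OPT}$.

Section 3.1 screens out a few large flows. Section 3.2 assigns windows, and Section 3.3 turns them into a schedule.

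### 3.1 Screening

We first ensure that the spare capacity of each resource exceeds the sampling error of its load.

Let $\Pi$ be the set of flows released in $[-1,0)$. For each resource $i$, let $\prec$ order the flows by increasing $a_{ji}$, with ties broken by independent random tags. Put $K=L^{5/2}$. Flow $j$ *passes at $i$* if
$$\sum_{k\in\Pi,\,k\prec j}a_{ki}+K\Big(a_{ji}^2+\sum_{k\in\Pi,\,k\prec j}a_{ki}^2\Big)^{1/2}\le1.\tag{2}$$
The passing flows form a prefix of the order. A flow is *admitted* if it passes at every resource. Let $J$ be the set of admitted flows released in $[0,5)$, and define
$$\delta_i=1-\sum_{k\in\Pi\text{ passing at }i}a_{ki},\qquad s=\mathbf 1-\tfrac15a(J),\qquad\theta_i=\Big(\sum_{j\in J}a_{ji}^2\Big)^{1/2}.$$
The algorithm knows $\delta$ at time $0$.

**Lemma 3.1.**

1. *We always have $\delta_i\ge\max\{1/n,\ 1-a_i(\Pi)\}$.*
2. *Whp, $s\ge\delta/2$ and $\theta\le O(L^{-3/2})\,s$.*
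3. *The expected number of flows released in $[4,5)$ and not admitted is $O(hL^6N+n^{-5})$.*

*Proof.* Fix the tags and a resource $i$, and drop the index $i$. Put
$$\mu_j=\lambda\sum_{k\preceq j}a_k,\qquad v_j^2=a_j^2+\lambda\sum_{k\preceq j}a_k^2.$$
Let $X$ be either $\Pi$, with $c=1$, or the set of flows released in $[0,5)$, with $c=5$. By the Bernstein and Chernoff bounds, whp for all resources and all $j$,
$$\Big|\sum_{k\in X,\,k\preceq j}a_k-c\mu_j\Big|=O(L)v_j,\qquad\tfrac12v_j^2-O(L)a_j^2\le\sum_{k\in X,\,k\preceq j}a_k^2\le O(L)v_j^2.\tag{3}$$

*Parts 1 and 2.* These are trivial if no flow passes. Otherwise, let $j$ be the last passing flow and let $\hat v$ be the square root in (2). Then $\delta\ge(K-1)\hat v$. Cauchy–Schwarz gives $1-\delta\le\sqrt n\,\hat v$, so $\delta\ge1/n$. The other bound in part 1 is immediate.

By (3), $v_j=O(\sqrt L)\hat v=O(L^{-2})\delta$. Every flow of $J$ is $\preceq j$. So (3) also gives $s\ge\delta-O(L)v_j\ge\delta/2$ and $\theta=O(\sqrt L)v_j=O(L^{-3/2})s$.

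*Part 3.* Let $N_i$ be $\lambda$ times the expected total response time, in the optimal schedule, of the flows that use $i$. Then $\sum_iN_i\le hN$.

Under (3), the left side of (2) is at most $\mu_j+K'v_j$, for some $K'=\Theta(L^3)$. Let $j$ be the first flow with $\mu_j+K'v_j>1$. If there is none, all flows pass. Otherwise only flows $k\succeq j$ can fail. It suffices to show that $g=\lambda|\{k:k\succeq j\}|$ is $O(K'^2)N_i$. Write $b=a_j$, $\mu=\mu_j$ and $v=v_j$. Note that $b>0$ and
$$N_i\ge\lambda\sum_ka_k\ge\max\{\mu,gb\}.$$

Truncate all sizes at $b$. Let $X_\tau$ be the truncated work released in an interval of length $\tau\le1$. At the end of that interval, at least $(X_\tau-\tau)^+/b$ flows using $i$ are unfinished. Averaging over the position of the interval gives
$$\mathbb E(X_\tau-\tau)^+\le2bN_i.\tag{4}$$
We have $\mathbb EX_1\ge\mu+(g-1)b$ and $1-\mu<K'v$. Hence (4) gives
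$$g\le1+2N_i+K'v/b.$$

To bound $v$, let $\nu^2=\operatorname{Var}X_\tau\ge\frac\tau2(v^2-b^2)$. The fourth central moment of $X_\tau$ is at most $3\nu^4+b^2\nu^2$. If $\nu\ge b$, Hölder's inequality therefore gives $\mathbb E|X_\tau-\mathbb EX_\tau|\ge\nu/2$. In all cases,
$$\mathbb E(X_\tau-\mathbb EX_\tau)^+\ge(\nu-b)/4\ge\sqrt\tau\,v/6-b/2.$$
Also $\tau-\mathbb EX_\tau\le\tau K'v$. Taking $\sqrt\tau=1/(12K')$ in (4) yields $v/(144K')\le2bN_i+b/2$. Thus $g=O(K'^2)(N_i+1)$, which suffices if $N_i\ge1/2$.

If $N_i<1/2$, then $\mu<1/2$, so $1/(2K')^2<v^2\le b^2+b/2$. This gives $b=\Omega(K'^{-2})$, and $g\le N_i/b=O(K'^2)N_i$. ∎

Given $\Pi$, the tags and the set $J$, the release times of the flows in $J$ are independent and uniform in $[0,5)$.

### 3.2 A linear-programming approach

Let $S_t=\{j\in J:r_j\le t\}$ and $V=J\setminus S_2$. Each flow of $V$ gets a window, computed from two numbers.

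**Simulated delay.** For $t\in[1,2]$ and $S\subseteq J$, draw new independent uniform release times in $[0,t]$ for the flows of $S$. Cut $[0,t]$ at these times and at the multiples of $2^{-L}$. Consider partial schedules whose rates are constant on each piece. Let $z_j(\omega)$ be the unfinished fraction of $j$ at time $\omega$, with $z_j=0$ before its release.

Minimize $\sum_{j\in S}\int_0^tz_j$. This is a linear program for fractional response time, and we break ties by a fixed rule. Define
$$d_j(t,S)=2^{-L}+\int_0^tz_j\in[2^{-L},3],\qquad\bar d_j(t,S)=\mathbb E\,d_j(t,S).$$
For each $j\in V$, the algorithm picks $t$ uniformly in $[1,2]$ and sets $d_j=d_j(t,S_t\cup\{j\})$. It uses fresh coins for each flow.

**Cores.** Let $D=\operatorname{diag}(\delta)$. For $\alpha\in(0,1]$, put
$$G_\alpha(Y)=\alpha D^2+\sum_{j\in Y}a_ja_j^{\top}.$$
Call $Y$ *$\alpha$-dense* if $a_j^\top G_\alpha(Y)^{-1}a_j\le\alpha$ for all $j\in Y$. Equivalently, $a_ja_j^\top\preceq\alpha G_\alpha(Y)$ for all $j\in Y$.

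A union of $\alpha$-dense sets is $\alpha$-dense. So every set $X$ has a largest $\alpha$-dense subset, $\operatorname{core}_\alpha(X)$, found by repeatedly deleting a violating flow. The core grows with $X$ and with $\alpha$, and $\operatorname{core}_1(X)=X$. For $j\in X$, let $\alpha_j(X)$ be the least $\alpha\in\mathcal T$ with $j\in\operatorname{core}_\alpha(X)$. For $j\in V$, set $\alpha_j=\alpha_j(S_1\cup\{j\})$.

**Windows.** Draw $U_j$ uniformly in $(0,1)$. The *window* $w_j$ is the least power of two that is at least
$$M\max\{\alpha_j,\ d_j/U_j\}.$$
Let $W=\{j\in V:w_j\le1\}$ and $R=V\setminus W$. The phase will serve only flows of $W$. They leave average spare capacity $\sigma=\mathbf 1-\frac13a(W)$.

When $\sigma>0$, let $\|\cdot\|_{(\tau)}$ be the norm with unit ball
$$Z_\tau=\Big\{y+\sum_{j\in W:\,w_j\ge8\tau}c_ja_j\ :\ |y|\le\sigma,\ |c_j|\le1\Big\}.$$
This body describes the changes in load obtainable from spare capacity and from flows with long windows.

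We call the windows *balanced* if $\sigma>0$ and the following holds. For every $\tau\in\mathcal T$ and all independent mean-zero variables $\gamma_j$ with $|\gamma_j|\le1$ and $\mathbb E\gamma_j^2\le\tau$,
$$\mathbb E_\gamma\exp\Big(\frac{3L}{\varepsilon\tau}\Big\|\sum_{j\in W:\,w_j\le\tau}\gamma_ja_j\Big\|_{(\tau)}\Big)\le n^2.\tag{5}$$

**Lemma 3.2.** *The windows have the following properties.*

1. $\mathbb E\sum_{j\in V}\min\{1,w_j\}=O(hL^8N+n^{-5})$.
2. *They are balanced whp.*

#### From the past to the future

The next lemma shows that sums over the simulations carry over to the flows of $V$. It requires no stability of the linear program.

**Lemma 3.3.** *Fix $\Pi$, the tags and $J$. Let $f(t,S,j)$ be a measurable vector-valued function with $\|f(t,S,j)\|\le\beta_j$, and put $\beta^2=\sum_{j\in J}\beta_j^2$. Then*
$$\frac13\sum_{j\in V}\int_1^2f(t,S_t\cup\{j\},j)\,dt\ -\ \int_1^2\frac1t\sum_{j\in S_t}f(t,S_t,j)\,dt$$
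*has mean zero. Its norm is $O(L\beta)$ except with probability $O(e^{-L})$.*

*Proof.* Let $F(t)=\sum_{j\in J:\,1<r_j\le t}f(r_j,S_{r_j},j)$. We compare both terms with $F(2)$.

Run time backward from 2 to 1, revealing $S_t$ and the release times greater than $t$. Each member $j$ of $S_t$ leaves at rate $1/t$ and then contributes $f(t,S_t,j)$ to $F(2)$. So $F(2)$ minus the second term is the final value of a compensated jump martingale.

Now run time forward. Put $g_j(t)=\int_1^tf(\omega,S_\omega\cup\{j\},j)\,d\omega$ and
$$Z(t)=\frac1{5-t}\sum_{j\in J\setminus S_t}g_j(t)-F(t).$$
Each unreleased flow $j$ arrives at rate $1/(5-t)$ and then changes $Z$ by
$$-\frac{g_j(t)}{5-t}-f(t,S_t\cup\{j\},j).$$
The derivative of $Z$ between arrivals exactly compensates these jumps. So $Z$ is a martingale with $Z(1)=0$, and $Z(2)$ is the first term minus $F(2)$. This proves the claim about the mean.

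In both martingales, flow $j$ causes jumps of norm at most $2\beta_j$ at rate at most 1. Scale so that $2\beta=1$, and let $\Phi(z)=\exp\sqrt{1+\|z\|^2}$. The Hessian of $\Phi$ is at most $2\Phi\cdot\mathrm{Id}$. For $\|y\|\le1$ we have $\Phi(z+y)\le e\,\Phi(z)$, and hence
$$\Phi(z+y)-\Phi(z)-\langle\nabla\Phi(z),y\rangle\le e\|y\|^2\Phi(z).$$
Along either martingale, $\mathbb E\Phi$ therefore grows at rate at most $e\,\mathbb E\Phi$. Its final value is $O(1)$, and Markov's inequality gives the tail bound. ∎

*Proof of Lemma 3.2, part 1.* For $c\ge2^{-L}$ we have $\mathbb E\min\{1,c/U_j\}=O(Lc)$. The quantity to be bounded is therefore at most
$$2M\,\mathbb E\sum_{j\in V}\alpha_j+O(ML)\,\mathbb E\sum_{j\in V}d_j.\tag{6}$$

Let $\mathrm{OPT}'$ be the optimum for the flows released in $[0,2)$. The horizon contains at least $1/(3\lambda)$ disjoint intervals of length 2. Their subinstances are identically distributed, and their optima sum to at most OPT. So $\mathbb E\,\mathrm{OPT}'\le3N$.

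Given $\Pi$, the tags and $S_t$, the true release times of $S_t$ have the same law as the simulated ones. Averaging an optimal schedule over each piece moves work by at most $2^{-L}$. Hence
$$\mathbb E\sum_{j\in S_t}\bar d_j(t,S_t)\le3N+2n2^{-L}.$$
Lemma 3.3 with $f=\bar d_j(t,S)$ now gives $\mathbb E\sum_{j\in V}d_j=O(N+n^{-9})$.

Next write $\Lambda(X)=\|a(X)\|_1$. We claim that, for every $X\subseteq J$,
$$\alpha\,|X\setminus\operatorname{core}_\alpha(X)|\le5\Lambda(X)+2L\Lambda(\Pi).\tag{7}$$
First delete the flows with $\|a_j\|_\infty>\alpha$. There are at most $\Lambda(X)/\alpha$ of them. Call the remaining set $X'$.

Then delete violating flows one at a time until an $\alpha$-dense set remains. Each deletion multiplies $\det G_\alpha$ by $1-a_j^\top G_\alpha^{-1}a_j\le e^{-\alpha}$. The determinant never falls below $\det(\alpha D^2)$. By Hadamard's inequality, $\alpha$ times the number of these deletions is at most
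$$\sum_i\ln\big(1+a_i(X')/\delta_i^2\big).$$
If $\delta_i\ge1/2$, the $i$-th term is at most $4a_i(X)$. Otherwise, part 1 of Lemma 3.1 bounds it by $\ln(1+n^3)\le L\le2L\,a_i(\Pi)$. This proves (7).

Summing (7) over $\alpha\in\mathcal T$ gives
$$\sum_{j\in S_1}\alpha_j(S_1)\le n2^{-L}+O(L^2)\big(\Lambda(S_1)+\Lambda(\Pi)\big).$$
Both $\Lambda(S_1)$ and $\Lambda(\Pi)$ have expectation at most $\lambda\sum_j\|a_j\|_1\le hN$. Each flow of $J$ lies in $S_1$ independently with probability $1/5$. Therefore
$$\mathbb E\sum_{j\in V}\alpha_j\le\mathbb E\sum_{j\in J\setminus S_1}\alpha_j(S_1\cup\{j\})=4\,\mathbb E\sum_{j\in S_1}\alpha_j(S_1)=O(hL^2N+n^{-9}).$$
Substituting into (6) completes the proof. ∎

#### Linearizing the offline solution

Fix $\Pi$, the tags and $J$ so that part 2 of Lemma 3.1 holds. Fix $\alpha\in[2^{-L},8/M]$, and put
$$Y=\operatorname{core}_\alpha(J),\qquad G=G_\alpha(Y),\qquad\Xi=(\alpha G)^{1/2}.$$
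Let $\Xi_i$ be the $i$-th row of $\Xi$, viewed as a vector. Call a pair $(t,S)$ *typical* if $\mathbf 1-a(S)/t\le2s$ and $G_\alpha(Y\cap S)\succeq G/10$.

**Lemma 3.4.** *For every typical pair $(t,S)$ there are vectors $\phi_j(t,S)\in\mathbb R^m$, for $j\in S$, such that*
$$\|\phi_j(t,S)\|=O(L)\,\mathbb E\min\{\alpha,d_j(t,S)\}$$
*and, for every resource $i$,*
$$\Big\|\Xi_i-\sum_{j\in S}a_{ji}\phi_j(t,S)\Big\|=O(L\alpha)\Big(s_i+\sum_{j\in S}a_{ji}\bar d_j(t,S)\Big).$$

*Proof.* Run the simulation for $(t,S)$, and independently pick $\omega$ uniformly in $[0,1/4]$. Let $\chi_j$ indicate that $j$ is released in $(\omega,\omega+\alpha]$. These indicators are independent with mean $p=\alpha/t$, and $p(1-p)\ge\alpha/4$.

Let $\Delta_j=z_j(\omega+\alpha)-z_j(\omega)$. Let $\iota\ge0$ be the vector of capacity left unused in this interval. Conservation of work gives
$$\sum_{j\in S}\chi_ja_j=\sum_{j\in S}\Delta_ja_j+\alpha\mathbf 1-\iota.\tag{8}$$
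The function $z_j$ is nonnegative, has total variation at most 2, and has integral at most $d_j(t,S)$. Averaging over $\omega$ gives
$$\mathbb E|\Delta_j|\le8\,\mathbb E\min\{\alpha,d_j(t,S)\}.\tag{9}$$
Let $I(r)$ be the capacity left unused in $[0,r]$. It is nondecreasing, and
$$\mathbb EI(r)=r\big(\mathbf 1-a(S)/t\big)+\sum_j\mathbb Ez_j(r)\,a_j.$$
Consequently,
$$\mathbb E\iota\le4\alpha\,\mathbb EI(\tfrac12)\le8\alpha\int_{1/2}^1\mathbb EI(r)\,dr\le8\alpha\Big(s+\sum_j\bar d_j(t,S)\,a_j\Big).\tag{10}$$

Write $G'=G_\alpha(Y\cap S)$ and define the mean-zero vector
$$\zeta=\frac1{p(1-p)}\,\Xi\,G'^{-1}\sum_{j\in Y\cap S}(\chi_j-p)\,a_j.$$
Let $v$ be a unit vector and put $g=G'^{-1}\Xi v$. Typicality gives $g^\top Gg\le10\,g^\top G'g\le100\alpha$. Thus $\sum_{j\in Y}\langle g,a_j\rangle^2\le100\alpha$. Since $Y$ is $\alpha$-dense, also $|\langle g,a_j\rangle|\le10\alpha$ for each $j\in Y$.

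So $\langle v,\zeta\rangle$ is a sum of independent terms bounded by 40, with total variance at most 400. By Bernstein's inequality it has exponential tails with absolute constants. Truncating it at a large multiple of $L$ shows that every bounded real random variable $X$ satisfies
$$\|\mathbb E[X\zeta]\|\le O(L)\,\mathbb E|X|+2^{-L}\sup|X|.\tag{11}$$

Set $\phi_j(t,S)=\mathbb E[\Delta_j\zeta]$. We have $|\Delta_j|\le1$ and $\min\{\alpha,d_j(t,S)\}\ge2^{-L}$. So (9) and (11) give the first claim.

Multiply (8) by $\zeta^\top$ and take expectations. The left side becomes $(G'-\alpha D^2)G'^{-1}\Xi$. Hence
$$\Xi-\sum_ja_j\phi_j(t,S)^\top=\alpha D^2G'^{-1}\Xi-\mathbb E[\iota\zeta^\top].$$
Row $i$ of the first matrix on the right has squared norm
$$\alpha^3\delta_i^4(G'^{-1}GG'^{-1})_{ii}\le10\alpha^3\delta_i^4(G'^{-1})_{ii}\le10\alpha^2\delta_i^2\le40\alpha^2s_i^2.$$
Row $i$ of the second matrix is bounded by (10) and (11), using $\iota_i\le\alpha$ and $2^{-L}\le s_i$. ∎

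For pairs that are not typical, we set $\phi_j(t,S)=0$. These vectors appear only in the analysis.

*Proof of Lemma 3.2, part 2.* By Hoeffding's inequality, whp $\mathbf 1-a(V)/3\ge s/2$. In that case
$$\sigma\ge s/2+a(R)/3>0.\tag{12}$$
Fix $\tau\in\mathcal T$ and put $\alpha=8\tau/M$. All windows are at least $M2^{-L}$. If $\alpha<2^{-L}$, the sum in (5) is therefore empty, so assume $\alpha\ge2^{-L}$. The events below hold whp for all $\tau$ and all resources simultaneously.

*All pairs $(t,S_t)$ are typical.* Apply Hoeffding's inequality at the multiples of $n^{-2}$ and use monotonicity between them. For all $t\in[1,2]$, this gives
$$1-a_i(S_t)/t\le s_i+\sqrt L\,\theta_i+n^{-2}\le2s_i.$$
The matrices $G^{-1/2}a_ja_j^\top G^{-1/2}$, for $j\in Y$, have norm at most $\alpha\le8/M$. Apply the matrix Chernoff bound with $\mu=1/5$, splitting the deterministic term $\alpha D^2$ into small pieces. It gives $G_\alpha(Y\cap S_t)\succeq G_\alpha(Y\cap S_1)\succeq G/10$.

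*Passing to $V$.* Let $\mathbb E_*$ denote expectation over the coins used for the flows of $V$, with the history up to time 2 fixed. Put
$$\bar\phi_j=\frac1{3\ln2}\int_1^2\phi_j(t,S_t\cup\{j\})\,dt,\qquad q_j=\mathbb E_*\min\{1,d_j/\alpha\}.$$
By Lemma 3.4, $\|\bar\phi_j\|=O(L\alpha)q_j$.

Apply Lemma 3.3 with $f=a_{ji}\phi_j(t,S)$, where the error is $O(L^2\alpha\theta_i)=O(L\alpha s_i)$. Apply it again with $f=a_{ji}\bar d_j(t,S)$, where the error is $O(L\theta_i)=O(s_i)$. Integrating the second bound of Lemma 3.4 for $(t,S_t)$ against $dt/(t\ln2)$ then gives
$$\Big\|\Xi_i-\sum_{j\in V}a_{ji}\bar\phi_j\Big\|=O(L\alpha)\Big(s_i+\sum_{j\in V}a_{ji}\mathbb E_*d_j\Big).\tag{13}$$

*Passing to long windows.* The event $d_j/U_j\ge\alpha$ has probability $q_j$, and it implies $w_j\ge8\tau$. Let $\hat\phi_j$ equal $\bar\phi_j/q_j$ on this event and zero otherwise. These vectors are independent, have means $\bar\phi_j$, and have norm $O(L\alpha)$. By the variance bound and McDiarmid's inequality, whp
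$$\Big\|\sum_{j\in V}a_{ji}(\hat\phi_j-\bar\phi_j)\Big\|=O(L^{3/2}\alpha\theta_i)=O(\alpha s_i).$$

Flow $j$ lies in $R$ with probability at least $\mathbb E_*\min\{1,d_j\}\ge\mathbb E_*d_j/3$. So whp $\sum_{j\in V}a_{ji}\mathbb E_*d_j\le3a_i(R)+s_i$. By (12), the right side of (13) is then $O(L\alpha)\sigma_i$. The same bound holds for $\|\sum_{j\in R}a_{ji}\hat\phi_j\|$. We conclude that
$$\Xi_i=y_i+\sum_{j\in W:\,w_j\ge8\tau}a_{ji}\hat\phi_j,\qquad\|y_i\|\le CL\alpha\sigma_i,\qquad\|\hat\phi_j\|\le CL\alpha,\tag{14}$$
where the constant $C$ does not depend on $C_0$.

*Absorbing a fluctuation.* Let $\xi$ be the sum in (5), and put $\zeta=\Xi^{-1}\xi$. Each flow in this sum has $\alpha_j\le\tau/M\le\alpha$, so it belongs to $Y$. For a unit vector $v$ we therefore have $\langle v,\zeta\rangle=\sum_j\gamma_jc_j$, with $|c_j|\le1$ and $\sum_jc_j^2\le1/\alpha$. Using $e^x\le1+x+x^2$ for $|x|\le1$, we obtain
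$$\mathbb E_\gamma\exp\big(|\langle v,\zeta\rangle|/\sqrt M\big)\le2e^{\tau/(\alpha M)}\le3.$$
Since $\xi_i=\langle\Xi_i,\zeta\rangle$, the decomposition (14) gives
$$\|\xi\|_{(\tau)}\le CL\alpha\max_v|\langle v,\zeta\rangle|.$$
Here $v$ ranges over the at most $2n$ directions of the vectors $y_i$ and $\hat\phi_j$. Finally,
$$\frac{3L}{\varepsilon\tau}\cdot CL\alpha=\frac{2400\,CL^3}{M}\le\frac1{\sqrt M}$$
when $C_0$ is large enough. The expectation in (5) is thus at most $6n\le n^2$. ∎

### 3.3 Getting a valid schedule

The window of a flow in $V$ does not depend on the release times in $[2,5)$. Given $W$ and the windows, the release times of $W$ are therefore still independent and uniform in $[2,5)$. Flows of $W$ released before time 4 belong to earlier phases. We keep them as placeholders and leave idle the capacity assigned to them.

**Lemma 3.5.** *There is an online procedure that always produces a valid schedule on $[4,5)$. If the windows are balanced, then whp it completes by time $r_j+3w_j$ every flow $j\in W$ with $4\le r_j\le5-3w_j$.*

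*Proof.* All flows in this proof belong to $W$. A *block* is an interval $[k\tau,(k+1)\tau)\subseteq[2,5)$ with $k\in\mathbb Z$ and $\tau\in\mathcal T$. For a block $B$ of length $\tau$ and right endpoint $e_B$, define
$$A(B)=\sum_{r_j\in B,\ w_j\le\tau}a_j,\qquad\kappa_B=\frac1{2\tau}\mathbb 1_{[e_B,\,e_B+2\tau)}.$$
If $\tau<1$, let $B^+$ be the block of length $2\tau$ that contains $B$, and put $\psi_B=\kappa_B-\kappa_{B^+}$. This function has integral zero, is supported in $[e_B,e_B+5\tau)$, and is at most $1/(2\tau)$ in absolute value. Hence
$$\sum_B|B|\,|\psi_B(t)|\le5L/2\qquad\text{for all }t.\tag{15}$$

*The default schedule.* Let $B_j$ be the block of length $w_j$ that contains $r_j$. The default rate of $j$ is $\kappa_{B_j}$, which is supported in $[r_j,r_j+3w_j]$. Put
$$\mu_\tau=\frac13\sum_{w_j\le\tau}a_j,\qquad\hat\mu_\tau=\sum_{r_j<3,\ w_j\le\tau}a_j,\qquad\hat\sigma=\mathbf 1-\hat\mu_1.$$
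For $t\in[4,5)$, the values $\kappa_B(t)$ over the blocks of length $\tau$ sum to $1/\tau$. So the values $\psi_B(t)$ over these blocks sum to zero. Telescoping over the ancestors of each $B_j$ gives
$$\sum_j\kappa_{B_j}(t)\,a_j=\sum_{|B|=1}\kappa_B(t)A(B)+\sum_{|B|<1}\psi_B(t)\big(A(B)-|B|\hat\mu_{|B|}\big).\tag{16}$$

*The corrections.* Consider a block $B$ of length $\tau<1$ such that $\psi_B$ is nonzero somewhere in $[4,5)$. Its *helpers* $H(B)$ are the flows $j$ with $w_j\ge8\tau$ for which $B_j$ is the last block of length $w_j$ ending at or before $e_B$. Such a block exists for every $w\in\mathcal T$ with $w\ge8\tau$, since then $e_B>3$. The default rate of a helper equals $1/(2w_j)$ throughout the support of $\psi_B$.

At time $\max\{4,e_B\}$, solve the linear system
$$A(B)-\tau\hat\mu_\tau=y_B+\sum_{j\in H(B)}c_{Bj}a_j,\qquad|y_B|\le8\varepsilon\tau\hat\sigma,\qquad|c_{Bj}|\le\frac{8\varepsilon\tau}{w_j}.\tag{17}$$
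Serve flow $j$ at rate
$$x_j(t)=\kappa_{B_j}(t)-\sum_{B:\,j\in H(B)}c_{Bj}\psi_B(t).$$
If some system (17) is infeasible, or these rates would exceed a capacity, *abort* and stay idle until time 5.

The rates can be computed online, because $\psi_B(t)=0$ for $t<e_B$. By (15), the correction to the rate of $j$ is at most $1/(5w_j)$, so $x_j\ge0$. Each correction has integral zero and is supported within the support of $\kappa_{B_j}$. Unless the procedure aborts, the claimed completion times follow.

*Balanced windows rarely cause an abort.* There are $O(2^L)$ blocks. Each application of Markov's inequality to (5) below fails with probability at most $n^2e^{-3L}$. Taking the $\gamma_j$ to be centered arrival indicators, we get that whp, for all blocks and scales,
$$\|A(B)-|B|\mu_{|B|}\|_{(|B|)}\le\varepsilon|B|,\qquad|\hat\mu_\tau-\mu_\tau|\le\varepsilon\sigma.\tag{18}$$
The second bound uses (5) at scale 1, where $Z_1$ is the box $|y|\le\sigma$, with $\gamma_j=0$ for $w_j>\tau$. In particular, $|\hat\sigma-\sigma|\le\varepsilon\sigma$, and the left side of (17) lies in $2\varepsilon\tau Z_\tau$.

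The support function of $Z_\tau$ is
$$\|\pi\|^*_{(\tau)}=\sum_i\sigma_i|\pi_i|+\sum_{w_j\ge8\tau}|\langle\pi,a_j\rangle|.$$
Combine (1) with (5) for $\gamma_j=\eta_j\chi_j$. Whp, for every block $B'$ of length $w$ and every $\pi$,
$$\frac1w\sum_{r_j\in B',\ w_j=w}|\langle\pi,a_j\rangle|\ \ge\ \frac13\sum_{w_j=w}|\langle\pi,a_j\rangle|-4\varepsilon\|\pi\|^*_{(w)}.$$
Sum this over the at most $L$ blocks that define $H(B)$. Since $\|\pi\|^*_{(w)}\le\|\pi\|^*_{(\tau)}$, we obtain
$$\sum_i\hat\sigma_i|\pi_i|+\sum_{j\in H(B)}\frac{|\langle\pi,a_j\rangle|}{w_j}\ge\Big(\frac13-4\varepsilon L\Big)\|\pi\|^*_{(\tau)}\ge\frac14\|\pi\|^*_{(\tau)}.$$
Multiplied by $8\varepsilon\tau$, the left side is the support function of the set of right-hand sides allowed in (17). That set therefore contains $2\varepsilon\tau Z_\tau$, and (17) is feasible.

Finally, by (15)–(18), the load at any time $t\in[4,5)$ is
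$$\sum_{|B|=1}\kappa_B(t)A(B)+\sum_{|B|<1}\psi_B(t)\,y_B\ \le\ (\mathbf 1-\sigma)+\varepsilon\sigma+\hat\sigma/5\ \le\ \mathbf 1.$$
So the procedure does not abort. ∎

**Theorem 1.** *Consider at most $n$ flows on at most $n$ resources, where each flow uses at most $h$ resources. Under random release times, there is a randomized polynomial-time online algorithm that is $O(h\log^9n)$-competitive for average response time, with no resource augmentation.*

*Proof.* Run all phases, and postpone every flow that its phase does not finish. Each phase solves polynomially many linear programs of polynomial size.

At time $T$, schedule the postponed flows with the constant-factor algorithm of [9] for total completion time under packing constraints. One feasible schedule for them is the optimal schedule delayed by $T$. Their total response time is therefore $O(\mathrm{OPT})$ plus $O(T)$ per postponed flow.

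Fix a phase. By Lemmas 3.1, 3.2 and 3.5, it aborts with probability $O(n^{-6})$. If it does not abort, one of its flows is postponed only in the following cases:

- the flow is not admitted;
- it has $w_j>1$;
- it has $w_j\le1$ and $r_j>5-3w_j$, an event of probability $w_j$ given the windows.

Every other flow of the phase has response time at most $3w_ju\le w_jT$ in the original units. The expected cost charged to the phase is thus
$$O(T)\Big(hL^6N+\mathbb E\sum_{j\in V}\min\{1,w_j\}+n^{-5}\Big)=O(hL^8)\,\mathbb E\,\mathrm{OPT}+O(T/n^5).$$
There are $4L$ phases, and in expectation at most $n2^{-L}$ flows precede all of them. Hence
$$\mathbb E\,\mathrm{ALG}\le O(hL^9)\,\mathbb E\,\mathrm{OPT}+O(T/n^4).\tag{19}$$

It remains to remove the additive term. Let $P=\sum_j\|a_j\|_\infty\le\mathrm{OPT}$. Call a flow *early* if the values $\|a_k\|_\infty$ of the flows released up to and including it sum to at most $T/n^3$. Serve the early flows one at a time, at full speed and in order of release.

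Simulate the algorithm above on the whole input. The other flows follow this simulation, delayed by the early work that remains when the first of them arrives. This delay, and any waiting among early flows, is at most $P$. It is nonzero only if two release times are within $T/n^3$ of each other, which has probability at most $1/n$. Including the service of the early flows, the modification costs at most $2P$ in expectation.

If $P\le T/n^3$, all flows are early and there is no other cost. Otherwise the additive term in (19) is $O(P)$. ∎

## 4 Online Lower Bounds

**Remark 4.1.** Kulkarni's instance [11] shows that some assumption on the release times is needed in the rate model too. All sizes and capacities are 1. For $k$ steps, one input releases a flow to each of two outputs. Then, for $k^2$ steps, a second input releases a flow to one of these outputs, chosen once at random. An expected backlog of at least $k/2$ persists at that output, so the expected online cost is $\Omega(k^3)$. The optimum is $O(k^2)$, which gives a ratio of $\Omega(\sqrt n)$.

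Under random release times, a logarithmic loss remains. As in [18], an online scheduler must keep a reserve of work to avoid idling, while an offline scheduler can see the gaps coming.

**Theorem 2.** *Under random release times, every online algorithm has competitive ratio $\Omega(\log n)$. This holds on a switch with two inputs and one output, even for randomized algorithms that know the set of flows.*

*Proof.* Let $1/\delta$ be a large integer and put $T=\delta^{-4}$. The output and the first input have capacity 1. The second input has capacity $2\delta$. The first input sends $(1-\delta)T$ *small* flows of size 1. The second sends $\delta^{-2}$ *large* flows of size $1/\delta$. The total work is $T$, and we may take $n=T$.

*The offline cost.* Let $A(t)$ count the small flows released by time $t$, and put $\tilde A(t)=A(t)-(1-\delta)t$. The processes $(\tilde A(t\pm y)-\tilde A(t))/(T-y)$ are martingales in $y$. Doob's inequality, applied to two halves if $x>T/2$, gives
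$$\mathbb E\sup_{|r-t|\le x}|\tilde A(t)-\tilde A(r)|^4=O(x^2)\qquad\text{for }x\ge1.\tag{20}$$
Define
$$P(t)=(1-\delta)t+\inf_{r\in[0,T]}\big(\tilde A(r)+\delta|t-r|\big).$$
Then $P\le A$, and the slope of $P$ lies in $[1-2\delta,1]$. Serve the small flows in order of release, with cumulative service $\max\{P,0\}$. Serve the large flows in order of release, at bandwidth $1-P'$ whenever one is waiting. This schedule is valid.

The small backlog at time $t$ is at most $\sup_r(\tilde A(t)-\tilde A(r)-\delta|t-r|)$. Split the values of $|t-r|$ above $\delta^{-2}$ into dyadic ranges. By (20), the expected backlog is at most
$$O(1/\delta)+\sum_{x=2^k\delta^{-2},\ k\ge1}O\big(x^2/(\delta x)^3\big)=O(1/\delta).$$

Let $B(t)$ be the large work released by time $t$. The unfinished large work is always at most
$$2\sup_t|B(t)-\delta t|+2\sup_t|P(t)-(1-\delta)t|.$$
The second supremum is at most $\sup_t|\tilde A(t)|$. By (20) and its analogue for $B$, both terms have expectation $O(\delta^{-2})$. This work amounts to $O(1/\delta)$ large flows.

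So the expected number of unfinished flows is $O(1/\delta)$ at every time up to $T$. The remaining flows can be finished by time $3T$. Hence $\mathbb E\,\mathrm{OPT}=O(T/\delta)$.

*The online cost.* Let $I(t)$ be the output capacity left unused in $[0,t]$. The expected unfinished work at time $t$ equals $\mathbb EI(t)$. No flow is larger than $1/\delta$, so $\mathbb E\,\mathrm{ALG}\ge\frac12\delta T\,\mathbb EI(T/2)$. If $\mathbb EI(T/2)\ge\delta^{3/2}T$, the ratio is $\Omega(\delta^{-1/2})$ and we are done. Assume the opposite.

Let $Q(t)$ be the unfinished small work. It is served at rate at least $1-2\delta-I'(t)$. Given the past, small flows arrive at rate
$$\nu(t)=\frac{(1-\delta)T-A(t)}{T-t}.$$
For $t\le T/2$, this rate has mean $1-\delta$ and variance at most $2/T$. Thus $\mathbb E(\nu-1)^+\le2\delta^2$.

Put $\beta=9\delta$ and $\Phi=e^{-\beta Q}\le1$. Since $1-e^{-\beta}\le\beta(1-3\delta)$, the drift of $\Phi$ is at least
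$$\beta\Phi(1-2\delta-I')-\beta(1-3\delta)\nu\Phi\ \ge\ \beta\big(\delta\Phi-I'-(\nu-1)^+\big).$$
Now $\Phi(T/2)\le1=\Phi(0)$. Integrating the drift gives
$$\delta\int_0^{T/2}\mathbb E\Phi\,dt\le\delta^{3/2}T+\delta^2T.$$
The average of $\mathbb E\Phi$ over $[0,T/2]$ is therefore at most $4\sqrt\delta$. By Jensen's inequality, the average of $\mathbb EQ$ is at least $\beta^{-1}\ln(1/(4\sqrt\delta))$. At least $Q(t)$ flows are unfinished at time $t$, so
$$\mathbb E\,\mathrm{ALG}=\Omega\big((T/\delta)\log(1/\delta)\big)=\Omega(\log n)\,\mathbb E\,\mathrm{OPT}.\qquad∎$$

## 5 Open Problems

**Improved ratios.** The exponent of $\log n$ on a switch lies between 1 and 9. We have not optimized it or the running time. We also do not know whether the factor $h$ is necessary.

**Discrete rounds.** With unit port capacities, our rates can be realized by time-sharing matchings. Does Theorem 1 hold for flows of integer size if the matching may change only at integer times?

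**More general traffic.** The flows of a co-flow arrive together and count as finished only when the last one completes. Our analysis does not cover them. It would also be useful to have a steady-state version of Theorem 1 whose ratio does not grow with the horizon.
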